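# Rate-density limits on short gravitational-wave bursts from their redshifted radiation and memory

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive upper limits on the rate density of short gravitational-wave bursts from the published LIGO–Virgo measurement of the isotropic background. All-sky burst searches give limits for selected waveforms, and these grow as $E^{-3/2}$ when the emitted energy $E$ decreases. For a homogeneous population whose comoving rate does not fall with redshift, we obtain a limit that holds for any waveform above 100 Hz and grows only as $E^{-1}$. We show that no analysis can improve this exponent as $E\to0$. The new limit is stricter than that of the O4a burst search for $E\lesssim3\times10^{-8}M_\odot c^2$ at 153 Hz and for $E\lesssim3\times10^{-2}M_\odot c^2$ at 3067 Hz. At $10^{-9}M_\odot c^2$ the gain runs from about 5 to about 6000 across this band. We also find sharp bounds on the nonlinear memory of quadrupole bursts. For rotating or linearly oscillating sources above the most sensitive band, they give the frequency-independent 90% limit $5.2\times10^{6}(M_\odot c^2/E)^2\ {\rm Gpc^{-3}\,yr^{-1}}$.

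## I. Introduction

Searches for short gravitational-wave (GW) transients in the second and third observing runs (O2, O3) found only compact binary mergers [1–3]. The same is true of the first part of the fourth run (O4a), which gives the strongest limits we know of [4]. These null results are reported as limits on the rate density $R$ of standard candles,

$$R\le R_1(f_0)\,\epsilon^{-3/2},\qquad \epsilon\equiv E/M_\odot c^2 . \tag{1}$$

The coefficient $R_1$ is measured with simulated waveforms of central frequency $f_0$, up to 4096 Hz. The exponent arises because only sources within a distance proportional to $\sqrt E$ are counted.

More distant sources contribute to the GW background [5]. Drasco and Flanagan compared burst and cross-correlation statistics in an idealized model [6]. The closest earlier application is that of Zhu, Howell and Blair, who used a background limit to bound the GW energy of supernovae [7]; see also Ref. [8].

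High-frequency bursts also reach the sensitive band through their memory, as McNeill, Thrane and Lasky pointed out [9]. Ebersold and Tiwari searched O2 for the memory of light mergers and suggested that it could form a background [10]. Memory backgrounds are studied in Refs. [11, 12], and memory constraints on high-frequency sources in Ref. [13].

We build on these ideas to obtain a waveform-independent replacement for Eq. (1) with the optimal low-energy scaling, and a memory limit with sharp dependence on the source geometry. We use published numbers only and analyze no strain data.

Section II describes the measurement. Section III treats unmodeled bursts and compares the result with the all-sky searches. Section IV treats memory, and Sec. V summarizes the results and their scope.

## II. The Cross-Correlation Data Set

The isotropic search [14, 15] forms estimates $\hat C(f)$ of the energy density $\Omega(f)$, with variances $\sigma^2(f)$, between 20 and 1726 Hz. Let $x=f/25\,$Hz. For a spectral index $\alpha$ the bins are combined as

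$$\hat C_\alpha=\sigma_\alpha^2\sum_f\frac{x^\alpha\hat C(f)}{\sigma^2(f)},\qquad \sigma_\alpha^{-2}=\sum_f\frac{x^{2\alpha}}{\sigma^2(f)} . \tag{2}$$

We use $\alpha=2/3$. Its weights $w(f)=\sigma_{2/3}^2x^{4/3}/\sigma^2(f)$ are non-negative and sum to one. For any isotropic, unpolarized background, whether or not it is a power law, the mean of $\hat C_{2/3}$ is

$$m=\sum_f w(f)\,x^{-2/3}\,\Omega(f). \tag{3}$$

For the combined O1–O3 data, Table I of Ref. [15] gives

$$\hat C_{2/3}=(-0.2\pm5.6)\times10^{-9},\qquad \sigma_0=7.5\times10^{-9}.$$

It also places 99% of the $\alpha=2/3$ sensitivity below $f_c=90.6$ Hz. We take this to mean at least 98% of the weight, which is valid whether "sensitivity" refers to $\sigma^{-2}$ or to $\sigma^{-1}$.

We adopt the Gaussian likelihood of Ref. [15] and neglect calibration error. Allowing for rounding, the 90% confidence limit $\hat C_{2/3}+1.282\,\sigma_{2/3}$ gives

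$$m\le U=7.2\times10^{-9}. \tag{4}$$

Other sources, such as compact binaries, only add to $m$, so ignoring them is conservative.

We do not need the individual weights. By Eq. (2), one of their moments is known:

$$a\equiv\sum_f w\,x^{-4/3}=\sigma_{2/3}^2/\sigma_0^2\le0.58 .$$

For $p>0$ define $J_p=\sum_{f\le f_c}w\,x^p$ and $\theta=4/(4+3p)$. Since $(x^p)^\theta(x^{-4/3})^{1-\theta}=1$, Hölder's inequality gives $0.98\le J_p^{\theta}a^{1-\theta}$. Hence $J_p\ge0.98^{1+3p/4}a^{-3p/4}$, and in particular

$$J_{11/6}\ge2.0,\qquad J_{1/3}\ge1.11 . \tag{5}$$

We use a flat cosmology with $H_0=67.9\ {\rm km\,s^{-1}Mpc^{-1}}$, $\Omega_m=0.3065$, $\Omega_\Lambda=0.6935$ and $\Omega_r\le10^{-4}$. With $y=1+z$, the expansion rate is $H_0\mathcal H(y)$, where $\mathcal H^2=\Omega_ry^4+\Omega_my^3+\Omega_\Lambda$. The critical density is $\rho_c=1.28\times10^{20}M_\odot\,{\rm Gpc^{-3}}$, and

$$U\rho_cH_0=64\ M_\odot\,{\rm Gpc^{-3}\,yr^{-1}}. \tag{6}$$

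Rate densities below are in ${\rm Gpc^{-3}\,yr^{-1}}$.

## III. Unmodeled GW Transients

### A. The population

As in Refs. [1–4], the sources are homogeneous and randomly oriented. Their rate per comoving volume and source time is $R\,\psi(y)$, with $\psi(1)=1$. We assume $\psi\ge1$ over the redshifts that enter each bound, and we state those redshifts. A constant comoving rate is the simplest example.

Let $S(\nu)=dE/d\nu$ be the energy spectrum of one burst in its own frame, summed over directions and polarizations. Phinney's relation [5] is

$$\Omega(f)=\frac{R}{\rho_cc^2H_0}\int_f^\infty d\nu\,S(\nu)\,\frac{\psi(y)}{y\,\mathcal H(y)},\qquad y=\nu/f . \tag{7}$$

Waveform phase, duration and beaming do not appear. Every contribution to Eqs. (3) and (7) is non-negative, so discarding frequencies or redshifts gives a lower bound on $m$.

### B. The rate-density limit

Let $E=\int_{100\,{\rm Hz}}^\infty S\,d\nu$ be the energy emitted above 100 Hz, and let $\bar\nu=E^{-1}\int_{100\,{\rm Hz}}^\infty\nu S\,d\nu$ be its mean frequency. We show that, for every waveform,

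$$\boxed{R\le\frac{L(\bar\nu)}{\epsilon},\qquad L(\nu)=32\,g(\nu)\left(\frac{\nu}{25\,{\rm Hz}}\right)^{5/2}} \tag{8}$$

at 90% confidence, where

$$g^2(\nu)=\Omega_m+\Omega_\Lambda\left(\frac{f_c}{\nu}\right)^3+10^{-4}\frac{\nu}{20\,{\rm Hz}} .$$

Keep only $\nu\ge100$ Hz and $20\,{\rm Hz}\le f\le f_c$. The redshifts used are then $\nu/f_c\le y\le\nu/20\,$Hz, all with $z>0.1$. On this range

$$y\mathcal H=y^{5/2}\left(\Omega_m+\Omega_\Lambda y^{-3}+\Omega_ry\right)^{1/2}\le y^{5/2}g(\nu).$$

Insert this into Eqs. (3) and (7), and use $y^{-5/2}=x^{5/2}(25\,{\rm Hz}/\nu)^{5/2}$. The result is

$$m\ge\frac{R\,J_{11/6}}{\rho_cc^2H_0}\int_{100\,{\rm Hz}}^\infty d\nu\,S(\nu)\,\frac{(25\,{\rm Hz}/\nu)^{5/2}}{g(\nu)} . \tag{9}$$

The factor multiplying $S$ is proportional to $P^{-1/2}$, where $P=\nu^5g^2=\sum_kc_k\nu^k$ has positive coefficients and $k\in\{2,5,6\}$. Averaging over $k$ with weights $c_k\nu^k/P$ gives

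$$\frac{d^2P^{-1/2}}{d\nu^2}=\frac{P^{-1/2}}{2\nu^2}\left[\frac{\langle k\rangle^2}{2}+\langle k\rangle-{\rm Var}\,k\right].$$

Since $\langle k\rangle\ge2$ and ${\rm Var}\,k\le4$, this is non-negative. Jensen's inequality therefore bounds the integral in Eq. (9) from below by $E\,(25\,{\rm Hz}/\bar\nu)^{5/2}/g(\bar\nu)$. Equations (4)–(6) now give Eq. (8).

The mean $m$ is additive over populations. An arbitrary mixture of energies and waveforms thus obeys

$$\sum_i\frac{R_i\epsilon_i}{L(\bar\nu_i)}\le1 . \tag{10}$$

All these statements follow from the single event in Eq. (4), so they hold simultaneously without a trials factor.

### C. Optimal scaling

Fix the detectors, their Gaussian noise, the analysis band and the observing time. Take $\psi=1$, and let $E$ be the total emitted energy. We show that there is a constant $c_0>0$, independent of $E$ and of the waveform, with the following property: *in the absence of sources, any valid 90% upper limit on $R$ is at least $c_0/E$ with probability at least $1/2$.*

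A fixed signal with network signal-to-noise ratio (SNR) $\rho$ changes the data distribution by a Kullback–Leibler divergence $\rho^2/2$. By convexity, the divergence for a random population is at most $\langle\rho^2\rangle/2$, where $\rho$ now refers to the summed signal.

This mean is a fixed positive linear functional of $\Omega(f)$. Because $y\mathcal H\ge1$, Eq. (7) gives $\Omega(f)\le RE/(\rho_cc^2H_0)$. The divergence is therefore at most $CRE$ for some constant $C$.

Choose $R=c_0/E$ with $c_0=0.32/C$. Pinsker's inequality bounds the total variation distance from pure noise by $\sqrt{CRE/2}=0.4$. A valid limit is at least this $R$ with probability 0.9 or more when the population is present. It is then at least $R$ with probability 0.5 or more in pure noise, as claimed.

Equation (8) thus has the best possible exponent as $E\to0$. We make no such claim for its coefficient.

### D. Results

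To compare with Eq. (1), we use the sine-Gaussian waveforms of the burst searches. Their spectrum is $S\propto\nu^2\exp[-Q^2(\nu/f_0-1)^2]$, which gives $\bar\nu=f_0(2Q^2+3)/(2Q^2+1)$.

We reconstruct the O3 coefficient from the amplitude $h_{50}$ at which half of the signals are detected:

$$R_1=\frac{2.3}{\xi\,\frac{4\pi}{3}r_{50}^3\,T},\qquad r_{50}=\sqrt{\frac{GM_\odot}{\pi^2c}}\,\frac1{f_0h_{50}} . \tag{11}$$

Here $T=206.57$ days [3]. We take $\xi=1.5$, since the sensitive volumes tabulated in Ref. [3] imply values of 1.3–1.5. Below 1 kHz we use the standard-search amplitudes for circular polarization listed in Ref. [3]. Above 1 kHz we use the better of the two O3 epochs in Ref. [2].

The O4a search improves on earlier results by factors of 2 to 10 [4]. We credit it with the full factor at every frequency and define the benchmark $R_b=R_1^{\rm O3}/10$. This is an estimate chosen to favor the burst search. It enters only the comparison, and Eq. (8) does not depend on it.

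The new limit is stricter than the benchmark by a factor $\sqrt{\epsilon_*/\epsilon}$, where $\epsilon_*=(R_b/L)^2$. Table I lists the values.

**Table I.** Comparison with the O4a benchmark. The unit of $h_{50}$ is $10^{-22}\,{\rm Hz}^{-1/2}$, and $L$ is rounded up. The column $z_{\max}=\bar\nu/20\,{\rm Hz}-1$ indicates how far back the population must extend.

| $f_0$ (Hz) | $Q$ | $h_{50}$ (O3) | $R_b$ | $z_{\max}$ | $L$ | $\epsilon_*$ | Gain at $\epsilon=10^{-9}$ |
|---|---|---|---|---|---|---|---|
| 153 | 9 | 0.8 | 0.37 | 7 | $2.1\times10^3$ | $3\times10^{-8}$ | 5.5 |
| 235 | 100 | 0.8 | 1.3 | 11 | $5.2\times10^3$ | $7\times10^{-8}$ | 8 |
| 554 | 9 | 1.1 | 45 | 27 | $4.3\times10^4$ | $1\times10^{-6}$ | 33 |
| 849 | 3 | 1.6 | $5.0\times10^2$ | 46 | $1.6\times10^5$ | $1\times10^{-5}$ | 99 |
| 1304 | 9 | 1.9 | $3.0\times10^3$ | 65 | $3.7\times10^5$ | $7\times10^{-5}$ | 260 |
| 1615 | 100 | 2.2 | $9.0\times10^3$ | 80 | $6.1\times10^5$ | $2\times10^{-4}$ | 470 |
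| 2000 | 3 | 3.1 | $4.8\times10^4$ | 110 | $1.4\times10^6$ | $1\times10^{-3}$ | 1100 |
| 2477 | 8.9 | 3.7 | $1.5\times10^5$ | 124 | $1.9\times10^6$ | $7\times10^{-3}$ | 2600 |
| 3067 | 3 | 5.0 | $7.2\times10^5$ | 168 | $3.9\times10^6$ | $3\times10^{-2}$ | 5900 |

Reference [1] quotes its sensitivity for $10^{-9}M_\odot c^2$ at 153 Hz. At that point Eq. (8) gives $R\le2.1\times10^{12}$. The O4a benchmark is $1.2\times10^{13}$, and Eq. (11) applied to O2 gives $9\times10^{14}$.

We close with an order-of-magnitude check of the Gaussian likelihood. One burst of SNR $\rho$ shifts $\hat C/\sigma$ by at most $\lambda\rho^2/2$, where $\lambda$ is the operator norm of the normalized filter. For $10^7$ s of data and an effective bandwidth of 10 Hz, $\lambda\sim10^{-4}$. By Campbell's theorem, the variance in excess of a Gaussian background is the expected sum of the squared shifts.

For $\epsilon<\epsilon_*$, a population at our limit produces fewer than about two detectable bursts. Its loudest members have $\rho\sim10$, and the excess variance is of order $10^{-3}$ or less. The sources at $z>0.1$ that enter Eq. (9) are then far too weak to be removed by data cleaning.

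## IV. Nonlinear Memory

At kilohertz frequencies Eq. (8) relies on very early sources. Memory gives a second limit that needs only $z\le3$ and does not weaken with frequency.

### A. The signal

Let $F_{\ell m}$ be the multipoles of the radiated energy per solid angle. The nonlinear memory [17, 18] at distance $r$ has spin-weighted multipoles [19]

$$r\,\Delta h_{\ell m}=\frac{16\pi G}{c^4}\sqrt{\frac{(\ell-2)!}{(\ell+2)!}}\;F_{\ell m},\qquad\ell\ge2 . \tag{12}$$

We measure its strength by $\kappa$, defined through the sky average

$$\langle\Delta h_+^2+\Delta h_\times^2\rangle=\kappa\left(\frac{GE}{c^4r}\right)^2 .$$

Consider radiation from a mass quadrupole $I(t)$, regarded as a vector in the five-dimensional space of symmetric traceless tensors. Define

$$\varrho=\frac{\int\dddot I\otimes\dddot I\,dt}{\int|\dddot I|^2dt}.$$

This matrix is real, symmetric and positive semidefinite, with unit trace.

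Expand $\varrho=\sum\varrho_{\ell m}T_{\ell m}$ in orthonormal spherical tensor operators of the spin-2 representation. The symmetric square of that representation contains only $\ell=0,2,4$. With $p_\ell=\sum_m|\varrho_{\ell m}|^2$, it follows that $p_2+p_4={\rm tr}\,\varrho^2-1/5$. In the basis $m=2,\dots,-2$,

$$T_{20}=\frac{{\rm diag}(2,-1,-2,-1,2)}{\sqrt{14}},\qquad T_{40}=\frac{{\rm diag}(1,-4,6,-4,1)}{\sqrt{70}} .$$

The quadrupole formula gives $dE/d\Omega=(5E/4\pi)\langle n|\varrho|n\rangle$, where $|n\rangle$ is the state of helicity 2 along the direction $n$. Rotational covariance gives

$$\langle n|T_{\ell m}|n\rangle=t_\ell\sqrt{\frac{4\pi}{2\ell+1}}\,Y_{\ell m}(n),\qquad t_2^2=\frac27,\quad t_4^2=\frac1{70}.$$

Substituting into Eq. (12) and averaging over the sky, we find

$$\kappa=400\sum_{\ell=2,4}\frac{(\ell-2)!}{(\ell+2)!}\frac{t_\ell^2\,p_\ell}{2\ell+1}=\frac{20}{21}\,p_2+\frac{p_4}{567}. \tag{13}$$

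Three consequences follow.

**(i) Every linear oscillation has $\kappa=\kappa_1\equiv86/315$, the largest possible value.** If $I(t)$ is a multiple of a fixed unit tensor $q$, then $\kappa$ is a quartic rotational invariant of $q$. The invariants are generated by ${\rm tr}\,q^2$ and ${\rm tr}\,q^3$, so the only quartic one is $({\rm tr}\,q^2)^2=1$. We may therefore take the $m=0$ tensor, for which $p_2=2/7$ and $p_4=18/35$. This gives $86/315$. Since $\kappa$ is convex in $\varrho$, no mixture exceeds this value.

**(ii) Every source with only $|m|=2$ components about some axis has $\kappa\ge40/147$.** For such a source $\varrho_{20}=2/\sqrt{14}$, so $p_2\ge2/7$.

As a check, uniform rotation has $p_2=2/7$ and $p_4=1/70$, giving $\kappa=1543/5670$. This equals the sky average of the squared binary memory pattern, $[\sin^2\iota\,(17+\cos^2\iota)/24]^2$ [19].

**(iii) Every single-mode oscillation has $\kappa\ge1/1890$, and this bound is sharp.** Suppose $I(t)={\rm Re}[A(t)q]$, with a fixed complex tensor $q$ and any complex function $A$. This includes sine-Gaussians of any ellipticity. Then $\varrho$ has rank at most two, so $p_2+p_4\ge3/10$, and Eq. (13) gives the bound.

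Equality holds when $\varrho$ is half the projector onto the diagonal traceless tensors. That projector is invariant under the rotations of a cube, which admit no $\ell=2$ invariant, so $p_2=0$. This construction parallels that of anticoherent spin states [20].

Some restriction on the source is necessary, since $\varrho=\mathbb 1/5$ gives no memory.

We next allow for the finite rise time. Let $\mathcal P(t)$ be the luminosity normalized to unit integral. Put its mean time at $t=0$ and call its rms width $\Delta$.

The instantaneous flux pattern has rank one. By (i), the memory therefore accumulates as $r\dot h=(GE/c^4)\,\mathcal P(t)\,u(t)$, where $u(t)$ is a real tensor field on the sky with rms norm $\|u(t)\|=\sqrt{\kappa_1}$. By definition, $\|\int\mathcal Pu\,dt\|=\sqrt\kappa$. The energy spectrum of the memory is

$$S_{\rm mem}(\nu)=\frac{GE^2}{2c^5}\left\|\int\mathcal P\,u\,e^{-2\pi i\nu t}dt\right\|^2 .$$

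Keep the real part and use $1-\cos\phi\le\phi^2/2$. The norm is then at least $\sqrt\kappa-\sqrt{\kappa_1}(2\pi\nu\Delta)^2/2$, so

$$S_{\rm mem}(\nu)\ge\frac{\kappa GE^2}{2c^5}\left[1-(2\pi\nu\tilde\Delta)^2\right],\qquad\tilde\Delta=\left(\frac{\kappa_1}{\kappa}\right)^{1/4}\Delta . \tag{14}$$

### B. Results

We consider quadrupole bursts that meet three conditions:

- The oscillatory radiation, of energy $E$, lies above 400 Hz.
- Nonlinear memory is the only radiation below 400 Hz. This excludes ejecta whose linear memory could cancel it.
- The burst is short, with $\tilde\Delta\le0.2$ ms.

Rotating sources with the $Q=3$ waveforms at 2000 and 3067 Hz meet these conditions, apart from a negligible spectral tail.

Keep only $f\le f_c$ and $0.1\le z\le3$, so that $\nu<363$ Hz. With $dt=dy/(yH_0\mathcal H)$, Eqs. (7) and (14) give

$$\Omega(f)\ge\frac{fR}{\rho_cc^2}\,\frac{\kappa GE^2}{2c^5}\int dt\,\left[1-0.013\,y^2\right]. \tag{15}$$

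The cosmic ages at $z=0.1$ and $z=3$ are 12.46 and 2.16 Gyr. Also,

$$\int y^2dt\le\frac{2\,(2-\sqrt{1.1})}{H_0\sqrt{\Omega_m}}=49.5\ {\rm Gyr}.$$

The integral in Eq. (15) therefore exceeds 9.6 Gyr. Equations (3) and (5) then give

$$m\ge R\,\kappa\,\epsilon^2\,(25\,{\rm Hz})\,\frac{GM_\odot}{2c^3}\,\frac{M_\odot}{\rho_c}\,(9.6\,{\rm Gyr})\,J_{1/3}\ge5.12\times10^{-15}\,\kappa\,\epsilon^2R .$$

Combining this with Eq. (4), we obtain

$$\boxed{R\le\frac{K}{\epsilon^2},\qquad K=\frac{1.41\times10^6}{\kappa}} \tag{16}$$

at 90% confidence, whatever the burst frequency. For the sources in (i) and (ii), $K\le5.2\times10^6$. For every source in (iii), $K\le2.7\times10^9$.

Equations (8) and (16) use disjoint ranges of $\nu$, so their contributions to $m$ add. When both sets of assumptions hold,

$$R\le\left[\frac{\epsilon}{L(\bar\nu)}+\frac{\epsilon^2}{K}\right]^{-1}\le\frac12\sqrt{K\,L(\bar\nu)}\;\epsilon^{-3/2}. \tag{17}$$

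The last expression has the form of Eq. (1), but its coefficient grows only about as $\bar\nu^{5/4}$. At 3067 Hz the coefficient is $2.3\times10^6$. This is about 40 times below the O2 value and 3 times below the O3 value, but 3 times above the O4a benchmark.

The closest earlier limit above the search band is that of Ref. [10]. Its ranges are below 1 Mpc, which corresponds to limits above roughly $2\times10^9$, for mergers radiating up to about $0.1M_\odot c^2$. At that energy Eq. (16) gives $5\times10^8$, and it scales as $E^{-2}$ rather than $E^{-3}$. The waveforms differ, so this comparison is only indicative.

We apply Eqs. (16) and (17) only for $\epsilon\le1$. At $\epsilon=1$ we estimate that a population at the limit would produce of order a hundred memory steps with $\rho>10$. By the argument of Sec. III D, these raise the variance by a few percent. Burst pipelines would probably detect such steps, so a dedicated injection study should improve on Eq. (16) near this energy.

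## V. Conclusion

We have obtained two rate-density limits for short GW bursts from a published cross-correlation measurement. The first, Eq. (8), holds for any waveform above 100 Hz and, through Eq. (10), for any luminosity function. It replaces the $E^{-3/2}$ scaling of the all-sky searches by the optimal low-energy scaling $E^{-1}$. It is stricter than the O4a benchmark at every frequency in Table I for $E\lesssim3\times10^{-8}M_\odot c^2$, and up to much higher energies in the kilohertz band. The second, Eq. (16), follows from sharp bounds on quadrupole memory and extends beyond the band of those searches.

These results have three restrictions.

1. They do not improve the O4a limit for $\epsilon>\epsilon_*$ in Table I, which includes its reference energy of $1M_\odot c^2$.
2. The higher-frequency entries of Table I require sources that predate the first stars. The 153 Hz entry and the memory limit use only epochs of star formation.
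3. Like Eq. (1), they refer to homogeneous populations. For sources concentrated in galaxies, the Milky Way supplies a separate and possibly stronger constraint that we have not treated.

Both $L$ and $K$ are proportional to $U$, so they improve with each background search. Data through April 2025 give $2.0\times10^{-9}$ for $\alpha=2/3$, as a 95% credible limit with a log-uniform prior [16]. If that analysis also satisfies Eq. (5) with the same $f_c$, this value would lower $L$ and $K$ by a factor of 3.6. Equation (17) would then reach the O4a benchmark at 3067 Hz even for $1M_\odot c^2$. We have not checked the filter weights of that analysis, and its limit has a different statistical meaning, so our quoted results do not use it.
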